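# Chaos in a Parametrically Driven Pendulum for Every Gear Ratio and Rod Length

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the gear-driven pendulum of Kobes, Liu and Peleš, in which chaos and a symbolic dynamics were found numerically at selected parameter values. We prove that, for every gear ratio and every rod length, the system has a horseshoe and an unrestricted symbolic dynamics once its quality factor is large enough. The frictionless limit is the model of a particle in two waves. We show that this model is chaotic for all nonzero amplitudes, with no smallness assumption and no exceptional values. For one of the geometries studied numerically we also obtain an explicit range of quality factors and an explicit entropy bound.

## I. Introduction

This paper concerns a rod hinged to the rim of a planetary gear which rolls uniformly around a fixed gear. The system was studied by Kobes, Liu and Peleš [1]. Its interest goes beyond the particular mechanism, because without friction it is equivalent to the two-wave Hamiltonian

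$$H=\tfrac12p^2-M_1\cos x-M_2\cos(x-t),\tag{1}$$

the standard model of two interacting resonances [2,3].

In Ref. [1] chaos was located with bifurcation diagrams and Lyapunov exponents. A partition and admissibility conditions were then constructed numerically at two points of the parameter space. Such calculations cannot decide which geometries are capable of chaos. When the two resonances are far apart, the chaotic layers are expected to be exponentially thin.

Rigorous results on driven pendula mostly cover limiting regimes or selected parameters. Melnikov's method [4] applies when one wave is weak. For rapid forcing there are asymptotic formulas for the splitting of separatrices [5,6]. Resonance overlap has been justified for related models in a thin perturbative region [7]. Away from these limits, computer-assisted proofs exist for Hubbard's damped pendulum [8,9]. Recent topological criteria [10,11] have given computer-assisted proofs for a pendulum with a sinusoidal torque, including one covering over 96% of an interval of amplitudes. We know of no earlier result covering all parameters of (1).

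For entire diffeomorphisms, such as the standard map, Ushiki [12] excluded saddle connections at all parameters by continuing them into the complex domain. His theorem does not apply here, since complex solutions of (1) can blow up in finite time. We take from him, and from Ziglin [13], the idea of studying complex separatrices. The new ingredient is a pair of monotonicity identities, one for each wave. They show that a saddle connection would generate a compact curve of complex orbits with exactly one endpoint, which is impossible.

Section II reduces the equation of motion and states the results. Section III constructs a saddle orbit, and Section IV introduces the complex orbits. Section V bounds their initial velocity, and Section VI proves that the separatrices split. The symbolic dynamics is derived in Section VII and made explicit for one geometry in Section VIII. Section IX contains the conclusions.

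## II. The Equation of Motion

The dimensionless equation derived in Ref. [1] is

$$\frac{d^2\theta}{d\tau^2}+\frac1Q\frac{d\theta}{d\tau}+\sin\theta=-\frac{ar}{Q}+\frac{1+r}{r}\sin(\theta-a\tau).\tag{2}$$

Here $r>0$ is the gear ratio, $a>0$ is fixed by the dimensions of the rod and gears, and $Q$ is proportional to the speed of the drive. Put

$$\mu=\frac r{1+r},\quad \omega=a\sqrt\mu,\quad \delta=\frac{\sqrt\mu}Q,\quad \Omega=(1+r)\omega,\quad \omega t=a\tau-\pi,\quad z=\omega t-\theta .$$

With primes denoting $d/dt$, Eq. (2) becomes

$$z''+\delta(z'-\Omega)+f(z,t)=0,\qquad f(z,t)=\sin z+\mu\sin(z-\omega t).\tag{3}$$

Up to a sign and a constant, $z$ is the angle of the rod relative to the planetary gear.

The system (1) with $M_1M_2\ne0$ also reduces to (3), with $\delta=0$ and $0<\mu\le1$. Shifts of $x$ and $t$ by $\pi$ make both amplitudes positive. The substitution $x\mapsto t-x$ exchanges them, and a rescaling of time normalizes the larger one.

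Let $T=2\pi/\omega$, and let $F$ be the time-$T$ Poincaré map of the $(z,z')$ plane or of the cylinder $z \bmod 2\pi$.

**Theorem 1.** *Let $\delta=0$, $0<\mu\le1$ and $\omega>0$. Then $F$ has a hyperbolic fixed point $P$ on the line $z=\pi$. An arc of the unstable manifold of $P-(2\pi,0)$ meets an arc of the stable manifold of $P$ in a single point, where it crosses from one side of that arc to the other.*

To encode an orbit, choose sampling times $t_n$ and a partition line $z=z_c \bmod 2\pi$. The *turn sequence* of the orbit is

$$k_n=m_{n+1}-m_n,\qquad m_n=\left\lfloor\frac{z(t_n)-z_c}{2\pi}\right\rfloor .$$

It counts the turns of the rod relative to the gear, as in Ref. [8].

**Theorem 2.** *Fix $0<\mu\le1$, $\omega>0$ and $\Omega$. There are $\delta_0>0$ and an integer $N$ such that the following holds for $0\le\delta\le\delta_0$, with $t_n=nNT$ and $z_c=0$. Every sequence in $\{0,1\}^{\mathbb Z}$ is a turn sequence, and periodic sequences are realized by periodic orbits on the cylinder. The map $F$ has a compact invariant set with topological entropy at least $(\ln2)/N$, and it has a hyperbolic horseshoe.*

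*In particular, this holds for Eq. (2) for every $a>0$, every $r>0$ and all $Q\ge Q_0(a,r)$. It also holds for (1) whenever $M_1M_2\neq0$.*

The last result includes the point $a=1.2$, $r=0.9$, $Q=6.5$, at which Ref. [1] reports a chaotic attractor.

**Theorem 3.** *Let $a=1.2$, $r=0.9$ and $Q\ge6.5$. Take $\omega t_n=2\pi n+2$ and $z_c=2$. Every binary sequence without two consecutive 1's is a turn sequence, and the topological entropy of $F$ is at least $\ln\frac{1+\sqrt5}2$.*

## III. The Saddle Orbit and Its Separatrices

We set $\delta=0$ until Section VII. If $z(t)$ is a solution, so is $-z(-t)$. Write

$$f=A\sin z-B\cos z,\qquad A=1+\mu\cos\omega t,\qquad B=\mu\sin\omega t .$$

The function $A$ is nonnegative and has at most isolated zeros. We call the region $\pi/2\le z\le3\pi/2$ the *strip*.

**Lemma 1.**

(i) *Let $u''=-C(t)f(u,t)$, with $C$ positive and continuous. If $u$ stays in the strip on a closed interval of positive length, then $u'\ne0$ at every time in that interval at which $u$ is on an edge.*

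(ii) *Exactly one real solution $h$ of (3) stays in the strip for all $t\in\mathbb R$. It is $T$-periodic, avoids the edges, and satisfies $h(-t)=2\pi-h(t)$. The $T$-periodic minimizers of the action are the functions $h+2\pi j$, $j\in\mathbb Z$.*

(iii) *The variational equation along $h$ has solutions $e^{\pm\lambda t}\kappa_\pm(t)$, with $\lambda>0$ and with $\kappa_\pm$ positive and $T$-periodic.*

*Proof.* (i) Near an edge, the distance $d\ge0$ from it satisfies $d''=-C(A\cos d\pm B\sin d)\le\text{const}\cdot d$. If $d=d'=0$ at some time, Gronwall's inequality gives $d\equiv0$ on an interval. This forces $A\equiv0$ there, which is false.

(ii) The Lagrangian is $\frac12z'^2+A\cos z+B\sin z$. Replacing $z$ by $\pi-\arcsin(\sin z)$ preserves $|z'|$ and $\sin z$, and changes $\cos z$ to $-|\cos z|$. Hence every periodic minimizer lies in the strip modulo $2\pi$. This proves existence.

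Any solution confined to the strip has bounded velocity, so its translates by multiples of $T$ are relatively compact. Applying (i) to their limits shows that it keeps a positive distance from the edges. In the variable $\eta$ defined by $\tanh\eta=-\sin z$, the equation reads

$$\eta''=\eta'^2\tanh\eta+A\sinh\eta-B.\tag{4}$$

The difference $d$ of two solutions of (4) satisfies $d''=b(t)d'+q(t)d$ with $q\ge A$. By the strong maximum principle, $d$ has no positive local maximum. For two solutions confined to the strip, a positive supremum of $d$ would be attained by a limit of translates. This proves uniqueness, and the symmetry follows. (The argument parallels the uniqueness of harmonic maps into a hemisphere [14].)

(iii) The positive periodic function $c=-\cos h$ satisfies

$$-c''-f_z(h,t)\,c=c\,h'^2+A .$$

Pairing this with the positive ground state shows that the lowest periodic eigenvalue of $-d^2/dt^2-f_z(h,t)$ is positive. The claim is then the standard description of Hill's equation below its spectrum. ∎

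Let $P=(\pi,h'(0))$. By the analytic stable manifold theorem and Koenigs linearization, the complex solutions with $(z-h,z'-h')\to0$ as $t\to+\infty$ form a family

$$z_\zeta(t)=Z(t,\zeta e^{-\lambda t}),\qquad Z(t,w)=h(t)+w\kappa_-(t)+O(w^2),\qquad\zeta\in\mathbb C.\tag{5}$$

This formula holds for large $t$. The function $Z$ is $T$-periodic in $t$, holomorphic for small $w$, and real for real $w$. In particular, $\operatorname{Im}z_\zeta(t)$ has the sign of $\operatorname{Im}\zeta$ for large $t$, locally uniformly in $\zeta$.

For real $\zeta$ the solutions exist at all times. The points $(z_\zeta(0),z_\zeta'(0))$ with $\zeta<0$ form a branch $\Gamma$ of the stable manifold of $P$. Its mirror image under $R(z,p)=(-z,p)$ is a branch of the unstable manifold of $P-(2\pi,0)$.

We use a classical result of Aubry–Mather theory [15]. Between two neighboring periodic minimizers there is a solution which tends to the lower one as $t\to-\infty$, tends to the upper one as $t\to+\infty$, and minimizes the action on every bounded interval. For $h-2\pi$ and $h$, this solution is some $z_\zeta$ with $\zeta<0$. Thus $\Gamma$ has points on both sides of the axis $z=0$.

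Take a short arc of $\Gamma$ that crosses the axis. It is an analytic graph, either $p=g(z)$, or $z=g(p)$ with $g$ changing sign. In both cases it crosses its mirror image at an isolated point, unless the two germs coincide. Theorem 1 therefore follows once coincidence is excluded.

**We assume that the germs coincide, and derive a contradiction.** Then

$$z_\zeta(t)=-z_{\sigma(\zeta)}(-t)\tag{6}$$

near some $\zeta_*<0$, where $\sigma$ is an analytic involution with $\sigma(\zeta_*)=\zeta_*$ and $\sigma'<0$.

This identity continues analytically to all $\zeta<0$. Indeed, the continuation could stop only if $\sigma$ tended to $0$ or $-\infty$. An end of the invariant curve $R\Gamma$ would then converge to a point of $\Gamma$. That point would be fixed by $F$, but $\Gamma$ contains no fixed point.

Since $\sigma$ decreases, $\zeta_*$ is its only fixed point, and $\sigma'(\zeta_*)=-1$.

The Jacobi field $J_\zeta=\partial_\zeta z_\zeta$ is positive for large $|t|$, locally uniformly in $\zeta<0$, by (5) and (6). Its zeros are simple, so their number is even and independent of $\zeta$. The minimizing solution has no conjugate points, so this number is zero:

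$$J_\zeta(t)>0\qquad(\zeta<0,\ t\in\mathbb R).\tag{7}$$

By (6), $z_{\zeta_*}$ is odd and $J_{\zeta_*}$ is even.

## IV. Complex Orbits

We keep time real and consider initial data $z(0)=i\varepsilon$, $z'(0)=p$, with $\varepsilon\ge0$ and $p$ real. Write

$$z=u+i\varepsilon y,\qquad\psi=\omega t-u,\qquad C=\cosh\varepsilon y,\qquad S=\frac{\sinh\varepsilon y}{\varepsilon}.$$

The equation becomes

$$u''=-C(\sin u-\mu\sin\psi),\qquad y''=-S(\cos u+\mu\cos\psi),\tag{8}$$

with $u(0)=0$, $u'(0)=p$, $y(0)=1$ and $y'(0)=0$. At $\varepsilon=0$ we set $S=y$, so that $y$ is a Jacobi field along the real solution $u$.

We call the pair $(\varepsilon,p)$ *simple* if its solution exists for all $t\ge0$ and satisfies three conditions:

- **(a)** $y>0$, and $y,y'\to0$ as $t\to\infty$.
- **(b)** For some $t_*>0$, we have $|u|<\pi/2$ on $[0,t_*)$ and $\pi/2<u<3\pi/2$ on $(t_*,\infty)$.
- **(c)** $(z-h,z'-h')\to0$ as $t\to\infty$.

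Under (a) and (c), hyperbolicity makes the decay of $y$ exponential.

**Lemma 2.** *Under assumption (6), the pair $(0,p_*)$ with $p_*=z_{\zeta_*}'(0)$ is simple. It is the only simple pair with $\varepsilon=0$.*

*Proof.* Conditions (a) and (c) hold with $y=J_{\zeta_*}/J_{\zeta_*}(0)$.

By (7), the graphs of the solutions $z_\zeta$, $\zeta<0$, are disjoint and lie below $h$. Let $t_*(\zeta)$ be the last time at which $z_\zeta=\pi/2$. This crossing is transverse by Lemma 1(i), so $t_*(\zeta)$ is continuous. It takes every real value, because $t_*(e^{\lambda T}\zeta)=t_*(\zeta)+T$. Every point of the line $z=\pi/2$ is therefore the last crossing of the unique graph through it. So each graph meets that line once. Since $z_{\zeta_*}$ is odd, it meets $z=-\pi/2$ only at the time $-t_*(\zeta_*)<0$. This proves (b).

Now let $(0,p)$ be any simple pair, so that $u=z_\zeta$ with $\zeta$ real and nonzero. In the variable of (4), the difference between $u$ and $h$ tends to $-\infty$ as $t\downarrow t_*$ and to $0$ as $t\to\infty$. It has no positive maximum, so $\zeta<0$. Since $u(0)=0$, the solution is odd. Hence $\sigma(\zeta)=\zeta$ and $\zeta=\zeta_*$. ∎

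We now derive the identities on which the proof rests. Define

$$I(t)=\int_0^tS\cos u\,dt,\qquad K(t)=\int_0^tS\cos\psi\,dt,$$

and abbreviate $f=\sin u-\mu\sin\psi$. Then

$$y'=-I-\mu K,\qquad Sf+u'y'=-\mu\omega K,\qquad Sf-\psi'y'=\omega I.\tag{9}$$

The first equation is the integral of (8). The second holds at $t=0$ and is checked by differentiation, using $S'=Cy'$ and $u'+\psi'=\omega$. The third follows from the other two. Since $u''=-\psi''=-Cf$, we obtain

$$\left(\frac{u'}S\right)'=\frac{\mu\omega C}{S^2}K,\qquad\left(\frac{\psi'}S\right)'=\frac{\omega C}{S^2}I.\tag{10}$$

Under (a) and (c), Eq. (9) gives $I(\infty)=K(\infty)=0$. Here we use $\mu>0$. If (b) also holds, $I$ first increases and then decreases to zero, so $I>0$ for all $t>0$.

**Lemma 3.** *Suppose that (a) and (c) hold and that $I\ge0$. Wherever $\psi'>0$, the function $G=S/\psi'$ is nonincreasing, and*

$$|K-G\sin\psi|<G,\qquad\left|\sin u-\frac{u'I}S\right|<\mu.\tag{11}$$

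*In particular, at such times $K<0$ if $\sin\psi=-1$, and $u'\neq0$ if $\sin u=\pm1$.*

*Proof.* By (10), once $\psi'$ is positive it remains so, and $G$ is nonincreasing. We have $\psi\to\infty$ and $\int G\,d\psi=\int S\,dt<\infty$, so $G\to0$. Integration by parts gives

$$-K(t)=\int_t^\infty G\cos\psi\;\psi'\,dt=-G(t)\sin\psi(t)+\int_t^\infty(-G')\sin\psi\,dt .$$

The last integral has modulus less than $G(t)$, since $|\sin\psi|<1$ almost everywhere. This is the first inequality.

By (9), $\mu K\psi'=u'I-Sf$. Hence $\sin u-u'I/S=\mu(\sin\psi-K/G)$, which gives the second. ∎

## V. The Velocity Barrier

A simple orbit must start more slowly than the second wave travels.

**Lemma 4.** *Every simple pair has $p<\omega$.*

*Proof.* Suppose that $p\ge\omega$. In the new time $s=\int_0^tS\,dt$ we have

$$I_s=\cos u,\qquad K_s=\cos\psi,\qquad u_{ss}=\frac{\mu\omega C}{S^3}K,\qquad\psi_{ss}=\frac{\omega C}{S^3}I.\tag{12}$$

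Thus $\psi$ is strictly convex in $s$. It starts with $\psi(0)=0$ and $\psi_s(0)\le0$, and it tends to infinity.

*Step 1: $\psi\ge-\pi/2$.* Otherwise $\psi$ rises through $-\pi/2$ at some time $t_1$, and $K(t_1)<0$ by Lemma 3. Condition (b) gives $\omega t_1=u(t_1)-\pi/2<\pi$.

Put $Y=u-\omega t/2=\omega t/2-\psi$. Then $0<Y<3\pi/2$ on $(0,t_1]$, and $Y(t_1)<\pi$. Moreover,

$$Y''=-C\left[(1+\mu)\cos\frac{\omega t}2\sin Y+(1-\mu)\sin\frac{\omega t}2\cos Y\right].$$

This is positive when $\pi<Y<3\pi/2$, so $Y$ has no maximum there. Hence $Y\le\pi$ on $[0,t_1]$, and

$$\cos\psi-\cos u=2\sin\frac{\omega t}2\sin Y\ge0 .$$

It follows that $K(t_1)\ge I(t_1)>0$, a contradiction.

*Step 2: the first zero of $K$ comes early.* Let $s_0$ be the first time at which $\max(u,\psi)=\pi/2$. Let $s_2$ be the first positive zero of $K$. By Lemma 3 it occurs before $\psi$ reaches $3\pi/2$, and by Step 1 we have $s_0<s_2$. On $[0,s_2]$, $u$ is convex and increasing, and $y$ is decreasing by (9).

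Let $X$ be one of $u,\psi$ with $X(s_0)=\pi/2$. On $[0,s_2]$ it is convex and at most $3\pi/2$, and $\int_0^{s_2}\cos X\,ds\ge0$. Its slope $m=X_s(s_0)$ is at least $\pi/(2s_0)$. Using $X_s\le m$ before $s_0$ and $X_s\ge m$ afterwards, we find

$$\int_0^{s_0}(1-\cos X)\,ds\ge\frac{\pi/2-1}m,\qquad\int_{s_0}^{s_2}(1+\cos X)\,ds\le\frac{\pi-2}m .$$

Therefore

$$s_2\le\int_0^{s_2}(1+\cos X)\,ds\le2s_0+\frac{\pi/2-1}m\le\left(3-\frac2\pi\right)s_0.\tag{13}$$

*Step 3: $K$ cannot vanish that early.* Let $s_1\ge0$ be the last zero of $\psi$. Step 1 gives $s_1<s_2$. For $s>s_1$ put

$$\ell(s)=s-\frac{\psi}{\psi_s},\qquad\text{so that}\qquad\ell_s=\frac{\psi\,\psi_{ss}}{\psi_s^2}>0 .$$

Convexity gives $0<\psi/\psi_s\le s-s_1$, so $\ell\to s_1$ as $s\downarrow s_1$. We integrate the identity

$$\cos\psi=\left(\frac{\sin\psi}{\psi_s}\right)_s+\frac{\sin\psi}\psi\,\ell_s$$

from $s_1$ to $s_2$. The result is $K(s_2)=\int_0^{s_2}g(x)\,dx$, where

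$$g(x)=\begin{cases}\cos\psi(x),&0\le x\le s_1,\\ \sin\psi(s)/\psi(s),&x=\ell(s),\ s_1<s\le s_2,\\ \sin\psi(s_2)/\psi(s_2),&\ell(s_2)<x\le s_2.\end{cases}$$

The minimum of $\sin\psi/\psi$ is $-0.217\ldots$. With Step 1, this gives $g\ge-2/9$ everywhere.

There is a better bound for $x<s_0/2$. On $[0,s_0]$, convexity gives $u,\psi\le\pi s/(2s_0)$. On the same interval $I$ increases, and $C/S^3$ increases because $y$ decreases. By (12), $\psi_s$ is therefore convex there, and

$$\psi(s)\le\frac s2\left[\psi_s(0)+\psi_s(s)\right]\le\frac s2\,\psi_s(s).$$

Thus $\ell(s)\ge s/2$ for $s_1<s\le s_0$.

Now let $x<s_0/2$. If $x\le s_1$, then $|\psi(x)|\le u(x)\le\pi x/(2s_0)$. If $x>s_1$, then $x=\ell(s)$ for some $s\le2x$, and $0<\psi(s)\le\pi x/s_0$. In both cases $g(x)\ge1-\pi^2x^2/(6s_0^2)$. Together with (13), this yields

$$\frac{K(s_2)}{s_0}\ge\frac12-\frac{\pi^2}{144}-\frac29\left(\frac52-\frac2\pi\right)>0.431-0.415>0,$$

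contradicting $K(s_2)=0$. ∎

By (10), every simple orbit now has $\psi'>0$, so Lemma 3 applies to it at all times.

## VI. Splitting of the Separatrices

We next show that a sequence of simple orbits cannot develop a singularity.

**Lemma 5.** *The set of simple pairs is compact, and the convergence in (c) is uniform on it.*

*Proof. Step 1: $\varepsilon$ is bounded.* Let $0\le t\le t_0=\pi/(12\omega)$. Since $-\pi/2<u\le\omega t$, both $u$ and $-\psi$ lie in $[-7\pi/12,\pi/12]$. On that interval $\cos x-\sin x\ge1/\sqrt2$. Equation (8) then gives

$$(\varepsilon y-u)''\le\sqrt2-\frac{e^{\varepsilon y}}{2\sqrt2}.$$

So $w=\varepsilon y-u-t^2$ satisfies $w''\le-c_1e^w$ and $w\ge-c_2$, with positive constants independent of the pair.

Let $M\ge w(0)=\varepsilon$ be its maximum. Concavity gives $w\ge M/4-c_2$ on $[t_0/4,3t_0/4]$. Taking the second difference on this interval, we obtain

$$c_1(t_0/4)^2e^{M/4-c_2}\le2(M+c_2).$$

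This bounds $M$, and hence $\varepsilon$.

*Step 2: $y'$ is bounded above.* Let $t_1$ be the time at which $\psi=\pi/2$. Until then $y'\le0$, and $y''\ge-2S$ gives $y'^2\le4\int_0^1S\,dy$. The right side is bounded by Step 1. Also

$$|y'(t_1)|\ge\mu K(t_1)=\mu\int_0^{\pi/2}G\cos\psi\,d\psi\ge\mu G(t_1).$$

For $t\ge t_1$, Eqs. (9) and (11) give $y'\le2\mu G\le2|y'(t_1)|$.

Thus $y'$ has a uniform upper bound. It follows that $y$ and $u''$ are uniformly bounded on bounded time intervals. Since $u$ is bounded, so is $p$.

*Step 3: the crossing time is bounded.* Let simple pairs converge to $(\varepsilon,p)$. By Step 2 the limiting solution exists for all $t\ge0$. It has $y\ge0$, hence $y>0$ by uniqueness in (8). It also has

$$-\pi/2\le u\le3\pi/2,\qquad I\ge0,\qquad p\le\omega .$$

Since $I>0$ for small $t>0$, Eq. (10) gives $\psi'>0$ for all $t>0$. So $G$ is nonincreasing, and $|K|\le2G$ by passage to the limit in (11). For $t\ge1$,

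$$\int_t^{t+1}S\,dt\le G(1)(\omega+2\pi).$$

Jensen's inequality therefore gives

$$\int_1^\infty S^{-2}\,dt=\infty.\tag{14}$$

Suppose the crossing times were unbounded. The limit would then have $|u|\le\pi/2$ forever, and $I\ge I(1)>0$ for $t\ge1$. Equations (10) and (14) would give $G\to0$. Then $y'\le-I(1)+2G$ would contradict $y>0$. We may thus assume that the crossing times converge to a finite $t_*$.

*Step 4: the limit is simple.* For $t>t_*$ the function $c=-\cos u$ is positive, by Lemma 1(i). Put $W=c'S-cS'$. Using (8) and the identity $f\sin u+f_z\cos u=A$, we compute

$$W'=-S\left(c\,|z'|^2+CA\right)\le-yA .$$

If $W$ were ever negative, then $(c/S)'=W/S^2$ and (14) would force $c$ to become negative. Hence $W\ge0$, and

$$\int_t^\infty yA\,dt\le W(t).\tag{15}$$

The integral of $A$ over intervals of any fixed length has a positive lower bound. Since $y'$ is bounded above, (15) implies $y\to0$. Then $y''\to0$, so $y'\to0$. Also $u''$ is bounded, and hence so is $u'$.

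Every limit of translates $z(t+nT)$, $n\to\infty$, is now a real solution confined to the strip. By Lemma 1(ii) it equals $h$. This proves (a) and (c), and shows that $W\to0$. Lemma 3 excludes tangencies with the lines $u=\pm\pi/2$ and $u=3\pi/2$, which proves (b).

*Step 5: uniformity.* The inequality (15) also holds for the approximating pairs, and $W_n(t)\to W(t)$ at each fixed large $t$. Since $W(t)\to0$, Step 2 shows that $y_n(t_n+\cdot)\to0$ locally uniformly whenever $t_n\to\infty$. The argument by translates then gives $(z_n-h,z_n'-h')(t_n)\to0$. With compactness, this is uniform convergence. ∎

*Proof of Theorem 1.* Take a simple pair, with solution $z_{\zeta_0}$. For $\zeta$ near $\zeta_0$, the points $(z_\zeta(0),z_\zeta'(0))$ form a nonsingular complex disc $D\subset\mathbb C^2$. By the uniformity in Lemma 5, all nearby simple pairs have $(i\varepsilon,p)\in D$.

Conversely, every nearby point $(i\varepsilon,p)\in D$ with $\varepsilon>0$ and $p$ real gives a simple pair. Condition (c) holds by construction. Condition (b) persists because the crossing at $t_*$ is transverse and $h$ avoids the edges. By continuity, $y>0$ up to a large fixed time. After that time $\varepsilon y$ keeps the sign of $\operatorname{Im}\zeta$ by (5), which gives (a).

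The points $(i\varepsilon,p)$ with $\varepsilon$ and $p$ real are the fixed points of the antiholomorphic involution

$$\widehat R(z,p)=(-\bar z,\bar p).$$

Suppose our simple pair has $\varepsilon>0$ and is not isolated among simple pairs. Then $D$ and $\widehat RD$ have a non-isolated intersection, so their germs coincide. The fixed set of an antiholomorphic involution of a disc is a smooth arc. Hence the simple pairs near this one form a smooth arc passing through it.

By Lemma 2, the only simple pair with $\varepsilon=0$ is $(0,p_*)$. There $D$ is a graph $p=g(z)$ by (7). The function $g$ is real on the real axis and even by (6), so $g(i\varepsilon)$ is real. The nearby simple pairs therefore form the half-arc $(\varepsilon,g(i\varepsilon))$, $\varepsilon\ge0$.

The non-isolated simple pairs thus form a compact one-dimensional manifold with exactly one boundary point. A compact one-dimensional manifold has an even number of boundary points, so assumption (6) is false. ∎

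## VII. Admissible Sequences

We now restore friction and prove Theorem 2. It is known that a topological crossing produces a shift [16]. We give the short construction in order to keep track of the turns.

Choose coordinates $(\xi,\chi)$ in a small box around the saddle on the cylinder, depending continuously on $\delta$. Let the local stable and unstable manifolds be $\chi=0$ and $\xi=0$.

We use Shilnikov's boundary value problem [17]. For every $n$, there is a unique orbit segment of length $n$ in the box with prescribed initial $\xi$ and final $\chi$. It depends continuously on these data. Its initial coordinate $\tilde\chi$ and final coordinate $\tilde\xi$ tend to zero as $n\to\infty$, uniformly for small $\delta$.

At $\delta=0$, Theorem 1 gives an iterate $F^L=(\Phi_1,\Phi_2)$ which carries a segment of the local unstable manifold through one turn and across the local stable manifold. So there are closed intervals $U$ and $V$ such that $\Phi_1(0,V)$ lies in the interior of $U$, and $\Phi_2(0,\cdot)$ has opposite signs at the ends of $V$. Both properties persist when $\delta$ and the first argument are small.

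Prescribe a cyclic list of waiting times $n_j\ge N_0$ in the box. The corresponding segments, with data $(\xi_j,\chi_j)\in U\times V$, join into a periodic orbit if

$$\Phi_1(\tilde\xi_j,\chi_j)-\xi_{j+1}=0,\qquad\Phi_2(\tilde\xi_j,\chi_j)-\tilde\chi_{j+1}=0 .$$

For large $N_0$, the first expression has opposite signs on the two faces where $\xi_{j+1}$ is an end of $U$. The second has opposite signs on the two faces where $\chi_j$ is an end of $V$. The Poincaré–Miranda theorem gives a solution.

Put $N=N_0+L$, and begin an excursion at iterate $nN$ exactly when $k_n=1$. This realizes every nonzero periodic sequence, and the saddle realizes the zero sequence. All these orbits lie in one compact subset of the cylinder, so limits realize all other sequences.

At the sampling times the orbits are in the box, away from the partition line. The coding is therefore a continuous semiconjugacy from a compact invariant set of $F^N$ onto the full shift. This gives the entropy bound. By Katok's theorem [18], a smooth surface diffeomorphism with positive entropy on a compact invariant set has a hyperbolic horseshoe. ∎

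The frequency of 1's can be any number in $[0,1]$. Hence the mean of $d\theta/d\tau$ takes every value between $a(1-1/N)$ and $a$.

## VIII. An Explicit Parameter Range

We prove Theorem 3 with lower and upper solutions, in the spirit of Angenent's entropy criterion [19]. For the stated parameters,

$$\mu=\frac9{19},\quad\omega=0.8258\ldots,\quad\frac{\omega^2}2=0.3410\ldots,\quad\Omega=1.569\ldots,\quad\delta\Omega=\frac{1.08}Q<0.167 .$$

Let $\beta$ solve $\beta''+\sin\beta=0.06$, starting from rest at $-2.4$ and stopped on reaching $2\pi-2.4$. Its kinetic energy is

$$E(\beta)=\cos\beta-\cos2.4+0.06(\beta+2.4).$$

This function rises to a maximum below $1.9$, falls to a minimum above $0.068$, and rises again. It equals $\omega^2/2$ once in each of the intervals $(-2.01,-2)$, $(2.31,2.32)$ and $(3.83,3.84)$. The phase $\beta-\omega t$ therefore falls, rises, falls and rises.

The derivative of the phase with respect to $\beta$ is concave in $E$. The tangent at $E=1.28$ gives

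$$1-\frac\omega{\sqrt{2E}}\le0.226+0.202E .$$

We bound the four stages in turn.

1. The first fall is less than $\omega^2/1.4<0.5$, because $\beta''>0.7$ there.
2. The first rise is less than $2.09$, because $\int_{-2.01}^{2.32}E\,d\beta<5.5$. It exceeds $0.9$, because $\beta'>1.6$ for $|\beta|\le1$.
3. The second fall is less than $1.53\,(\omega/\sqrt{0.136}-1)<2$.
4. The last rise is less than $0.01$, because it occupies less than $0.06$ in $\beta$ and has $\beta'<0.87$.

The total oscillation of the phase is thus less than $2.1$. We choose the starting time so that

$$|\beta-\omega t+\pi/2|\le1.05\tag{16}$$

throughout the motion. Then $\mu\sin(\beta-\omega t)\le-\mu\cos1.05<-0.235$. Also $|\beta'-\Omega|\le\Omega$, and $0.06+0.167<0.235$. Hence

$$\beta''+\delta|\beta'-\Omega|+f(\beta,t)<0.\tag{17}$$

Extend $\beta$ by constants in both directions. Inequality (17) still holds, because $\sin2.4>0.675>\mu+\delta\Omega$. At the single corner the slope decreases. So $\beta$ is an upper solution of (3), and $\alpha(t)=-\beta(T-t)$ is a lower solution, rising from $2.4-2\pi$ to $2.4$.

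We have $\alpha<\beta$ everywhere. This is clear if $\beta$ has finished moving or $\alpha$ has not begun. At other times (16) gives $\beta-\alpha\ge\pi-2.1$. By (16), both functions are constant outside the window $-1.9<\omega t<8.2$, whose length is less than $4\pi$.

Given a binary sequence without consecutive 1's, place a copy of this window at each shift $nT$ with $k_n=1$. The windows are disjoint. After adding the appropriate multiples of $2\pi$, the copies of $\alpha$ and $\beta$ join into ordered lower and upper solutions on the whole line.

For an equation growing at most linearly in $z'$, a solution exists between such a pair on every bounded interval [20]. Its velocity is uniformly bounded, since $z$ varies by a bounded amount in unit time and $|z''|\le\delta|z'|+\text{const}$. Passing to a limit gives a solution on the whole line.

At the time $\omega t_n=2\pi n+2$, subtract from $z$ the turns already completed. If $k_n=0$, the result lies in $[2.4-2\pi,-2.4]$. If $k_n=1$, it lies in $[2.4-2\pi,1.48]$ by (16). Both intervals lie strictly inside $(2-2\pi,2)$. The turn sequence is therefore the prescribed one, and the samples stay away from the partition line.

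The solutions trapped in this way form a compact invariant set on the cylinder. It maps continuously onto the shift with the word 11 forbidden, whose entropy is $\ln\frac{1+\sqrt5}2$. ∎

## IX. Conclusions

We have shown that no choice of gears and rod keeps the pendulum of Ref. [1] free of chaos when it is driven fast enough. The underlying result is the splitting of a separatrix of the two-wave model for all nonzero amplitudes. A single argument covers overlapping resonances, widely separated resonances and equal amplitudes, without estimating the size of the splitting.

Chaos here means a horseshoe and positive topological entropy. We have not proved that the numerically observed attractors are strange, nor that the three-letter partition of Ref. [1] is generating. The threshold $Q_0(a,r)$ is bounded explicitly only in the case of Theorem 3. A bound for all geometries would require a quantitative version of Section VI.
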